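# The monotone least squares estimator is pointwise efficient: sharp finite-sample bounds in four models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cator showed that the monotone least squares estimator (LSE) and the Grenander estimator attain the locally optimal rate at a point, asymptotically and up to constants. We prove finite-sample versions with exact constants. In white noise we find the best possible tail bound, over all monotone functions, in terms of the local modulus of continuity. For regression and density estimation we prove exponential bounds with no prefactor. In all four of Cator's models, the estimator is efficient with constant one as the confidence level tends to one.

## 1. Setting and previous work

We estimate $f(0)$ in the models of Cator [1].

**White noise.** We observe $Y(t)=\int_0^t f+\varepsilon W(t)$ on $[-1,1]$. Here $f\in L^2$ is nondecreasing and $W$ is two-sided Brownian motion. The LSE $\hat f(0)$ is either one-sided derivative at $0$ of the greatest convex minorant of $Y$.

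**Regression, with grid or random design.** We observe $Y_i=f(X_i)+\xi_i$, with $f$ nondecreasing. The errors are i.i.d., centred and independent of the design $X$. The design is either $X_i=i/n$, $|i|\le n$, or an i.i.d. sample of size $n$ from a law $G$ on $[-1,1]$. Order the design, breaking ties independently of the errors, and let $\hat\theta$ be the isotonic least squares fit. We allow any $\hat f(0)$ that is at least $\hat\theta_i$ when $X_i<0$ and at most $\hat\theta_i$ when $X_i>0$.

**Density.** We observe a sample of size $n$ from a nonincreasing density $f$ on $(-1,\infty)$ with $f(0+)>0$. The Grenander estimator $\hat f(0)$ is either one-sided derivative at $0$ of the least concave majorant of the empirical distribution function.

Throughout, $\Delta=\hat f(0)-f(0)$, $Z$ is standard normal, and $\bar\Phi(z)=\mathbb P(Z>z)$. For an estimator $T$, put
$$q_\alpha(T)=\inf\{r:\mathbb P_f(|T-f(0)|>r)\le\alpha\}.$$
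For $r,\rho\ge0$ define
$$h_r(t)=\big(r-|f(t)-f(0)|\big)_+,\qquad D_+(r)^2=\int_0^1h_r^2,\qquad D_-(r)^2=\int_{-1}^0h_r^2,$$
$$\omega_\pm(\rho)=\max\{r:D_\pm(r)\le\rho\},\qquad \omega=\max(\omega_+,\omega_-).$$
For nondecreasing $f$, $D_\pm(r)$ is the $L^2$ distance from $f$ to the set of nondecreasing $g$ with $g(0)=f(0)\pm r$. So $\omega$ is Cai and Low's local modulus of continuity; see [2].

The functions $D_\pm$ are continuous, convex and unbounded, and vanish at $0$. Hence $\omega_\pm$ are concave and nondecreasing, and
$$D_\pm(\omega_\pm(\rho))=\rho,\qquad \omega(c\rho)\le c\,\omega(\rho)\quad(c\ge1).\tag{1}$$

### Best previous results

Cator [1] treats a fixed $f$ that is continuous at $0$.

* His Theorem 1.1 bounds the limiting probability of an error exceeding a rate indexed by a constant $C$. The bound is a Brownian probability depending on $f$. He shows that it is at most $1/(\sqrt{2\pi}\,C)$. Under a further shape condition he obtains exponential decay and moment bounds.
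* His Theorem 1.4 finds a second function $f_1$ and a rate $\gamma$ that the LSE attains at both $f$ and $f_1$ with error probability $\alpha$. No estimator attains $\eta\gamma$ at both with error probability $\beta$. His proof gives $\eta=O(\alpha)$.

Finite-sample pointwise bounds in regression follow by fixing one end of the averaging window in the max–min formula, as in Zhang [3] and Yang and Barber [4]. This gives the right order but loses constants. Cai, Low and Xia [2] construct confidence intervals, by a different procedure, whose length is within a constant factor of the local modulus.

Exact tail exponents are known in the classical cube-root setting. Groeneboom [5] found the tail of the limit law, and Gao, Xiong and Zhao [6] proved moderate deviations. Mallick, Sarkar and Kuchibhotla [7] obtain limit laws under a general local scaling assumption. Shang [8] obtains instance-specific rates, up to constants, for the global squared loss.

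To my knowledge, none of the following was previously known:

* the optimal tail bound over all monotone functions;
* efficiency with constant one;
* a finite-sample bound for the Grenander estimator with the exact exponent.

## 2. Results

Define
$$\Psi(d)=\mathbb E(|Z|-d)_+^2,\qquad d\ge0 .$$
Then $\Psi(0)=1$, and $\Psi(d)\sim\sqrt{8/\pi}\,d^{-3}e^{-d^2/2}$ as $d\to\infty$.

**Theorem 1 (sharp deviation inequality).** In white noise, for every nondecreasing $f$ and all $\varepsilon,r>0$,
$$\mathbb P_f(\pm\Delta\ge r)\le\Psi\big(D_\pm(r)/\varepsilon\big).\tag{2}$$
This is best possible at every level: for all $\varepsilon,d>0$,
$$\sup_f\ \mathbb P_f\big(\pm\Delta\ge\omega_\pm(d\varepsilon)\big)=\Psi(d).\tag{3}$$
For every $p\ge1$,
$$\|(\pm\Delta)_+\|_{L^p(\mathbb P_f)}\le\omega_\pm(c_p\varepsilon),\qquad c_p=\Big(\frac{2\,\mathbb E|Z|^p}{p+2}\Big)^{1/p},\tag{4}$$
and $c_p$ cannot be decreased.

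No continuity or shape condition is needed. For $f(t)=t$ and $r\le1$, (2) has exponent $r^3/(6\varepsilon^2)$, which is the exact exponent of [5]. Cator's explicit bound (his Lemma 2.2), and the fixed-window argument, give $4r^3/(27\varepsilon^2)$.

A lower bound at a single $f$ must exclude estimators such as the constant $f(0)$. Call $T$ **$K$-regular** if
$$\mathbb P_g\big(|T-g(0)|\le K\varepsilon/\sqrt s\big)\ge\tfrac12$$
whenever $0<s<1$ and $g$ is nondecreasing and constant on $[-s,s]$. For such $g$ the modulus satisfies $\omega(\varepsilon)\le\varepsilon/\sqrt s$. So every estimator whose median error is at most $K\omega(\varepsilon)$ at every monotone function is $K$-regular.

**Theorem 2 (efficiency).** In white noise, the following hold for every nondecreasing $f$ and every $\varepsilon>0$.

(a) The LSE is $1$-regular. If $z\ge1$, $\alpha=\mathbb P(|Z|>z)$, $K\ge1$ and $T$ is $K$-regular, then
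$$q_\alpha(\hat f(0))\le\omega(z\varepsilon),\qquad q_\alpha(T)\ge\big(1-3(K/z)^{2/3}\big)\,\omega(z\varepsilon).$$
In particular, $q_\alpha(\hat f(0))/\omega(z\varepsilon)\to1$ as $\alpha\to0$, uniformly in $f$ and $\varepsilon$.

(b) Let $d>0$, $\gamma=2\omega(d\varepsilon)$ and $f_0=f$. There is a nondecreasing $f_1$ with $\|f_1-f_0\|_2\le d\varepsilon$ such that
$$\max_{i=0,1}\mathbb P_{f_i}\big(|\hat f(0)-f_i(0)|\ge\gamma\big)\le2\Psi(d),\qquad
\inf_T\max_{i=0,1}\mathbb P_{f_i}\big(|T-f_i(0)|\ge\gamma/4\big)\ge\bar\Phi(d/2).$$
The infimum is over all estimators. Consequently, Cator's Theorem 1.4 holds nonasymptotically with $\eta=1/4$ whenever $\beta\le\alpha\le0.3$.

In regression, let $\Lambda(\lambda)=\log\mathbb Ee^{\lambda\xi_1}\in[0,\infty]$ and $I(y)=\sup_\lambda\{\lambda y-\Lambda(\lambda)\}$.

**Theorem 3 (regression).** For every design, every nondecreasing $f$ and every $r>0$,
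$$\mathbb P(\pm\Delta\ge r\mid X)\le\exp\Big(-\sum_{i:\,\pm X_i>0}I\big(\pm h_r(X_i)\big)\Big).\tag{5}$$
If the errors have variance $\sigma^2\in(0,\infty)$, then also
$$\mathbb P(\pm\Delta\ge r\mid X)\le\Psi\Big(\sigma^{-1}\Big[\sum_{i:\,\pm X_i>0}h_r(X_i)^2\Big]^{1/2}\Big)+e(r).\tag{6}$$
Here the function $e$ depends only on the error law, and $e(r)\to0$ as $r\to0$.

In the density model, let $\mathcal K(a)$ be the infimum of $\mathrm{KL}(g\|f)=\int g\log(g/f)$ over nonincreasing densities $g$ on $(-1,\infty)$ with $g(0)=a$. We set $\inf\emptyset=\infty$.

**Theorem 4 (Grenander estimator).** For all $n\ge1$ and $r>0$,
$$\mathbb P(\pm\Delta\ge r)\le e^{-n\mathcal K(f(0)\pm r)}\le\exp\Big(-\frac{nD_\mp(r)^2}{2(f(0)+r)}\Big).\tag{7}$$

For the last theorem, assume in regression that $\Lambda$ is finite near $0$ and $\sigma>0$. For random design, assume as in [1] that $G$ has a density $G'$ near $0$ that is continuous and positive at $0$. Put
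$$\tau^2=\sigma^2\ \text{(grid)},\qquad \tau^2=\sigma^2/G'(0)\ \text{(random design)},\qquad \tau^2=f(0)\ \text{(density)}.$$

Call a sequence $T_n$ **regular** if $\sqrt{ns_n}\,(T_n-g_n(0))$ is bounded in probability whenever the true monotone function $g_n$ is constant on $[-s_n,s_n]$, with $s_n<1$ and $ns_n\to\infty$. In regression we require this for all errors that, given the design, are independent and centred with uniformly bounded variances. If $\xi_1$ is Gaussian, the proof uses the requirement only for that error law.

**Theorem 5 (efficiency in the three sampling models).** The sequence $\hat f(0)$ is regular. Let $f$ be continuous at $0$, and let $T_n$ be regular.

(a) Suppose $f(t)\ne f(0)$ for $t\ne0$. Let $\alpha_n\to0$ with $\log(1/\alpha_n)=o(n)$, and put $\rho_n=\tau\sqrt{2\log(1/\alpha_n)/n}$. Then
$$\lim_n\frac{q_{\alpha_n}(\hat f(0))}{\omega(\rho_n)}=1\le\liminf_n\frac{q_{\alpha_n}(T_n)}{\omega(\rho_n)}.$$

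(b) In the density model, if $r>0$ and $a=f(0)\pm r\in(0,1)$, then
$$\lim_n\frac1n\log\mathbb P(\pm\Delta\ge r)=-\mathcal K(a)\le\liminf_n\frac1n\log\mathbb P\big(\pm(T_n-f(0))\ge r\big).$$

**Scope.** Efficiency here is in the spirit of Bahadur [9]: it concerns confidence levels tending to one. I do not claim exact optimality of the estimator at a fixed level. Also, (2) is sharp over the class of monotone functions. For a particular $f$, Cator's unevaluated Brownian probability can be smaller.

**Method.** The switch relation and the treatment of the left half-line in Section 3 follow [1]. The new step is to combine the constraints from all window endpoints, weighted by the least favourable perturbation of $f$. We repeatedly use Ville's inequality: a nonnegative supermartingale satisfies $\mathbb P(\sup M\ge y)\le\mathbb EM_0/y$.

## 3. Proof of Theorem 1

Let $B$ be Brownian motion, and let $V$ be independent of it with $\mathbb P(V>y)=e^{-2y}$ for $y\geq 0$. We first show that
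$$\mathbb P\Big(\max_{0\le v\le d^2}(B(v)+v)\le V\Big)=\Psi(d).\tag{8}$$
Put $M=\max_{[0,d^2]}B$. By the Cameron–Martin formula, the left side equals $e^{-d^2/2}\,\mathbb Ee^{-(2M-B(d^2))}$. The variable $(2M-B(d^2))/d$ has density $\sqrt{2/\pi}\,y^2e^{-y^2/2}$ on $(0,\infty)$ (Pitman [10]). So the left side is
$$\sqrt{2/\pi}\int_0^\infty y^2e^{-(y+d)^2/2}\,dy=\Psi(d).$$

**The inequality.** By scaling, translation and the reflection $f\mapsto-f(-\,\cdot)$, it suffices to treat $\varepsilon=1$, $f(0)=0$ and the sign $+$. Put $S(t)=rt-Y(t)$. The switch relation for convex minorants gives
$$\Big\{\max_{[0,1]}S<\max_{[-1,0]}S\Big\}\subset\{\Delta\ge r\}\subset\Big\{\max_{[0,1]}S\le\max_{[-1,0]}S\Big\}.\tag{9}$$
Since $\int_0^tf\ge0$ for $t\le0$,
$$r\max_{[-1,0]}S\le V:=r\sup_{t\le0}\,(rt-W(t)).$$
This $V$ has tail $e^{-2y}$ and is independent of $(S(t))_{t\ge0}$.

Let $h$ be the right-continuous version of $h_r=(r-f)_+$ on $[0,1]$. It is nonincreasing with values in $[0,r]$. Integrating by parts and using $\max_{[0,1]}S\ge0$, we get for every $t\in[0,1]$
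$$\int_0^th\,dS=h(t)S(t)+\int_{(0,t]}S\,d(-h)\le r\max_{[0,1]}S .$$
Therefore $\Delta\ge r$ implies $\max_t\int_0^th\,dS\le V$.

On the other hand, $h\cdot(r-f)=h^2$ almost everywhere, so
$$\int_0^th\,dS=\int_0^th^2-\int_0^th\,dW .$$
This process has the law of $v(t)+B(v(t))$, where $v(t)=\int_0^th^2$ increases continuously from $0$ to $D_+(r)^2$. Now (8) gives (2).

**Sharpness.** Take $f=mb^{-1/2}\mathbf 1_{(b,1]}$, with $0<b<1$ and $m>d$. Then $r:=\omega_+(d)=d/\sqrt b$. The process $S(bs)/\sqrt b$, $|s|\le1/b$, has the law of
$$sd-m(s-1)_+-W(s).$$
Let $b\to0$ and $m\to\infty$. Almost surely, the maximum of this last process over $s\le0$ tends to $\sup_{s\le0}(sd-W(s))$. Its maximum over $s\ge0$ tends to $\max_{0\le s\le1}(sd-W(s))$.

By the first inclusion in (9), Brownian scaling and (8), we get $\liminf\mathbb P(\Delta\ge d/\sqrt b)\ge\Psi(d)$. With (1) and (2), this proves (3).

**Moments.** Let $\zeta\geq0$ have tail $\Psi$. Then
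$$\mathbb E\zeta^p=\int_0^\infty py^{p-1}\Psi(y)\,dy=\frac{2\,\mathbb E|Z|^{p+2}}{(p+1)(p+2)}=c_p^p .$$
By (2), $(\Delta)_+$ is stochastically dominated by $\omega_+(\zeta)$. A supporting line of the concave function $\omega_+$ at $c_p$ has nonnegative slope and intercept. So Minkowski's inequality gives $\|\omega_+(\zeta)\|_p\le\omega_+(c_p)$, which is (4).

In the example above, $\sqrt b\,(\Delta)_+$ converges in law to $\zeta$, while $\sqrt b\,\omega_+(c)=c$ for $c<m$. By Fatou's lemma, no $c<c_p$ can replace $c_p$. ∎

## 4. Proof of Theorem 2

**Lemma.** Let $f$ be nondecreasing, $\rho>0$ and $0\le\kappa<1$. Put $r=\omega(\rho)$ and $s=\kappa^2\rho^2/r^2$. Then $s<1$, and there is a nondecreasing $g$, constant on $[-s,s]$, with
$$|g(0)-f(0)|=r,\qquad\|g-f\|_2^2\le(1+4\kappa^2)\rho^2,\qquad|g-f|\le2r .$$
The set $\{g\ne f\}$ is an interval contained in $\{h_r>0\}$, and $|g-f|$ is monotone on it.

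*Proof.* By symmetry, assume $f(0)=0$ and $r=\omega_+(\rho)$. Then $D_-(r)\ge D_+(r)=\rho$. Since $h_r\le r$, the interval $\{|f|<r\}$ extends a distance at least $\rho^2/r^2>s$ on each side of $0$.

Put $g=f$ to the left of $-s$, and $g=\max(f,r)$ from $-s$ onward. Then $\|g-f\|_2^2\le\rho^2+4r^2s$. The other properties are immediate. ∎

The normal law has an increasing hazard rate. Hence $\Psi(d)/\bar\Phi(d)=2\,\mathbb E[(Z-d)^2\mid Z>d]$ and $\bar\Phi(d)/\bar\Phi(d/2)$ are both nonincreasing. Moreover,
$$\Psi(1)=4\bar\Phi(1)-\sqrt{2/(\pi e)}=0.1506\ldots,\qquad\bar\Phi(1)=0.1586\ldots,\qquad\bar\Phi(\tfrac12)=0.3085\ldots$$
It follows that
$$\Psi(d)\le\bar\Phi(d)\quad\text{and}\quad2\Psi(d)<\bar\Phi(d/2)\qquad(d\ge1).\tag{10}$$

**Part (a).** By (1), (2) and (10),
$$\mathbb P(|\Delta|\ge\omega(z\varepsilon))\le2\Psi(z)\le\alpha.$$
If the true function is constant on $[-s,s]$, then $D_\pm(r)\ge r\sqrt s$. Since $2\Psi(1)<1/2$, the LSE is $1$-regular.

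For the lower bound we may assume $\theta:=(K/z)^{2/3}<1/3$. Apply the lemma with
$$\rho=(1-\theta)z\varepsilon,\qquad\kappa=\frac{\sqrt\theta}{2(1-\theta)} .$$
Then $K\varepsilon/\sqrt s=2\theta r$. By $K$-regularity, the event $A=\{|T-f(0)|\ge(1-2\theta)r\}$ has $\mathbb P_g(A)\ge1/2$. The Neyman–Pearson lemma gives $\mathbb P_f(A)\ge\bar\Phi(w)$, where $w=\|g-f\|_2/\varepsilon$. Now
$$w^2\le z^2\big((1-\theta)^2+\theta\big)=z^2-K^2(1-\theta)/\theta^2\le z^2-6 .$$
The function $e^{x^2/2}\bar\Phi(x)$ is decreasing, so $\mathbb P_f(A)\ge e^3\bar\Phi(z)>\alpha$. By (1),
$$q_\alpha(T)\ge(1-2\theta)r\ge(1-2\theta)(1-\theta)\,\omega(z\varepsilon)\ge(1-3\theta)\,\omega(z\varepsilon).$$

**Part (b).** Let $f_1$ be the function constructed in the lemma with $\rho=d\varepsilon$ and $\kappa=0$. Then $\gamma=2r$, and
$$|f_1(t)-f_1(0)|\le|f(t)-f(0)|+r.$$
So $h_{2r}$ computed for $f_1$ is at least $h_r$ computed for $f$. The upper bound now follows from (2).

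The events $\{|T-f_i(0)|<r/2\}$, $i=0,1$, are disjoint. Every test between $f_0$ and $f_1$ has error probabilities summing to at least $2\bar\Phi(d/2)$. This gives the lower bound.

For the last assertion, choose $d\ge1$ with $2\Psi(d)=\alpha$ and use (10). ∎

## 5. Proof of Theorem 3

Condition on the design and label it $X_1\le\dots\le X_N$. By symmetry, treat the sign $+$ with $f(0)=0$. Let $k$ be the first index with $X_k>0$; if there is none, both bounds are trivial. Put $h_i=h_r(X_i)$ for $i\ge k$. This sequence is nonincreasing.

Recall the max–min formula
$$\hat\theta_k=\max_{u\le k}\min_{v\ge k}\frac{Y_u+\dots+Y_v}{v-u+1}.$$
If $\Delta\ge r$, then $\hat\theta_k\ge r$, so there is $u\le k$ with
$$\sum_{i=u}^v(Y_i-r)\ge0\quad\text{for all }v\ge k.\tag{11}$$

**Proof of (5).** Fix $L>0$. For $y\ge0$, let $I_L(y)$ be the maximum of $\lambda y-\Lambda(\lambda)$ over $\lambda\in[0,L]$. It is attained because $\Lambda$ is lower semicontinuous. Let $\lambda(y)$ be the smallest maximizer. Then $\lambda(0)=0$. Adding the optimality inequalities at two values of $y$ shows that $\lambda(\cdot)$ is nondecreasing.

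Put $\lambda_i=\lambda(h_i)$ for $k\le i\le N$, $\lambda_i=\lambda_k$ for $i<k$, and $\lambda_{N+1}=0$. Then
$$\mathbb Ee^{\lambda_i(Y_i-r)}=e^{-I_L(h_i)}\le1\qquad(i\ge k).$$
For $i<k$ this expectation is also at most $1$, because $f(X_i)\le f(X_k)$. Hence
$$M_u=\exp\sum_{i=u}^N\lambda_i(Y_i-r),\qquad u=k,k-1,\dots,1,$$
is a nonnegative supermartingale. Under (11),
$$\log M_u=\sum_{v=k}^N(\lambda_v-\lambda_{v+1})\sum_{i=u}^v(Y_i-r)\ge0 .$$
Ville's inequality gives
$$\mathbb P(\Delta\ge r)\le\mathbb EM_k=\exp\Big(-\sum_{i\ge k}I_L(h_i)\Big).$$
Let $L\to\infty$. Since $\Lambda\ge0$, negative $\lambda$ do not contribute to $I(y)$ for $y\ge0$, so $I_L(y)\uparrow I(y)$. This proves (5).

**Proof of (6).** Rescale so that $\sigma=1$. Extend the errors to indices $i\le0$ by independent copies, and put
$$V_r=r\sup_{j\ge0}\sum_{l=1}^j(\xi_{k-l}-r).$$
The law of $V_r$ depends only on $r$ and the error law. Kingman's heavy-traffic theorem [11, Section X.7] states that, for centred i.i.d. variables of variance one, $V_r$ converges in law as $r\to0$ to the variable $V$ in (8).

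Since $f(X_i)\le0$ for $i<k$, (11) gives $r\sum_{i=k}^v(r-Y_i)\le V_r$ for all $v\ge k$. Summation by parts, using $h_k\le r$ and $V_r\geq0$, then gives
$$R:=\max_{v\ge k}\sum_{i=k}^vh_i(h_i-\xi_i)\le V_r .$$
Note that $R$ and $V_r$ are independent.

If (6) were false, it would fail by a fixed amount along a sequence of designs and functions with $r\to0$. Pass to a subsequence along which $\sum h_i^2\to d^2\in[0,\infty]$.

* If $d=0$, the $\Psi$ term in (6) tends to $1$.
* If $d=\infty$, then $R\to\infty$ in probability by Chebyshev's inequality. So $\mathbb P(R\le V_r)\to0$.
* If $0<d<\infty$, the array $(h_i\xi_i)$ satisfies Lindeberg's condition, because $h_i\le r\to0$. By the invariance principle, $R$ converges in law to $\max_{0\le v\le d^2}(B(v)+v)$. So $\mathbb P(R\le V_r)\to\Psi(d)$ by (8).

Each case gives a contradiction. ∎

## 6. Proof of Theorem 4

Put $a=f(0)\pm r$. Let $\mu$ be the law of one observation and $\mu_n$ the empirical measure. The switch relation concerns the maximizers of $t\mapsto\mu_n(-1,t]-at$ on $[-1,\infty)$. For $a>0$ it gives two facts.

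* **(U)** If $\hat f(0)\ge a$, there is an observation $v\ge0$ with $\mu_n(t,v]\ge a(v-t)$ for all $t\in[-1,v]$.
* **(L)** If $\hat f(0)\le a$, there is $u\in[-1,0]$ with $\mu_n(u,t]\le a(t-u)$ for all $t\ge u$.

Several cases of the first inequality in (7) are immediate. If $a<0$, the event is empty. If $a\ge1$, it is null by (U). If $a=0$, both sides equal $\mu(-1,0)^n$. If $f(0+)\le a\le f(0-)$, then $\mathcal K(a)=0$. It remains to treat $f(0-)<a<1$ and $0<a<f(0+)$.

**Step 1: a martingale indexed by intervals.** Call an interval $J$ admissible if $f>0$ on $J$, $\mu(J)<1$ and $a|J|<1$. For such $J$ put
$$c_J=\frac{1-a|J|}{1-\mu(J)},\qquad g_J=a\mathbf 1_J+c_Jf\,\mathbf 1_{J^c},\qquad\ell_J=\mathbf 1_J\log\frac a{c_Jf},\qquad L_J=\prod_{i=1}^n\frac{g_J}{f}(X_i).$$
Then $g_J$ is a density and $\log(g_J/f)=\log c_J+\ell_J$. Therefore
$$\frac1n\log L_J=\mathrm{KL}(g_J\|f)+\int\ell_J\,d\mu_n-a\int\ell_J\,dt.\tag{12}$$

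Let $J\subset J'$ be admissible. The densities $g_J$ and $g_{J'}$ agree on $J$, so they give the same mass to $J^c$. Hence $g_J/f$ is the conditional expectation under $\mu$ of $g_{J'}/f$, given the $\sigma$-field generated by the Borel subsets of $J$. Along an increasing family of intervals, $L_J$ is therefore a mean-one martingale. By Jensen's inequality, $\mathrm{KL}(g_J\|f)$ is nondecreasing along the family.

We will use two increasing families $\mathcal J$, each with a smallest member $J_0$. In both, $L_J$ is right-continuous in the moving endpoint, so its supremum equals that over a countable subfamily. Ville's inequality and (12) give
$$\mathbb P\Big(\exists J\in\mathcal J:\ \int\ell_J\,d\mu_n\ge a\int\ell_J\,dt\Big)\le e^{-n\mathrm{KL}(g_{J_0}\|f)}.\tag{13}$$

**Step 2: the upper tail, $f(0-)<a<1$.** Consider the nonincreasing function
$$g=\max\big(cf,\ a\mathbf 1_{(-1,0]}\big).$$
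Its integral is continuous and strictly increasing in $c$. It is less than $1$ at $c=0$ and greater than $1$ at $c=1$. Choose $c\in(0,1)$ so that $g$ is a density.

Let $u=\inf\{t>-1:cf(t)<a\}<0$ and $J_0=(u,0]$. Then $g(0)=a$, $g=g_{J_0}$ almost everywhere, and $c=c_{J_0}$.

Let $\mathcal J$ consist of the intervals $J=(u,v]$ with $v\ge0$, $a|J|<1$ and $\mu(v,\infty)>0$. These are admissible. Since $cf\le a$ on $(0,\infty)$,
$$1-a|J|=c(1-\mu(J_0))-av\le c(1-\mu(J)).$$
So $c_J\le c$. Hence $\ell_J$ is nonnegative and nondecreasing on $J$.

If $\hat f(0)\ge a$, take $v$ from (U). Since $v$ is an observation and $a(v-u)\le1$, almost surely $J=(u,v]\in\mathcal J$. Every nonempty level set $\{\ell_J>y\}$, $y>0$, is an interval ending at and containing $v$. By (U), its $\mu_n$-measure is at least $a$ times its length. Integrating over $y$ shows that the event in (13) occurs.

**Step 3: the lower tail, $0<a<f(0+)$.** Let $g=cf$ on $(-1,0)$ and $g=\min(cf,a)$ on $[0,\infty)$. Its integral is continuous, strictly increasing and unbounded in $c$, and is less than $1$ at $c=1$. Choose $c>1$ so that $g$ is a density.

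Let $v=\sup\{t:cf(t)>a\}\in(0,\infty)$ and $J_0=(0,v)$. Again $g$ is nonincreasing, $g(0)=a$, $g=g_{J_0}$ almost everywhere, and $c=c_{J_0}$.

For $J=(u,v)$ with $-1\le u<0$,
$$1-a|J|=c(1-\mu(J_0))-a|u|>c(1-\mu(J))\ge0.$$
Let $\mathcal J$ consist of the intervals $(u,v)$ with $u\in[-1,0]$ and $\mu(u,v)<1$. The last condition can exclude only $u=-1$. These intervals are admissible and have $c_J\ge c$. So $-\ell_J$ is nonnegative and nonincreasing on $J$. It is integrable because $\log f\le f$.

If $\hat f(0)\le a$, take $u$ from (L) and $J=(u,v)$. Then $\mu_n(J)\le a|J|<1$, so $J\in\mathcal J$ almost surely. Every nonempty level set $\{-\ell_J>y\}$, $y>0$, is an interval with open left end $u$. By (L), its $\mu_n$-measure is at most $a$ times its length. Again the event in (13) occurs.

**Step 4: identification of the exponent.** In either case, let $\tilde g$ be a nonincreasing density with $\tilde g(0)=a$ and $\mathrm{KL}(\tilde g\|f)<\infty$. Then $(\tilde g-a)\ell_{J_0}\ge0$. Using $\mathrm{KL}(\tilde g\|g)\ge0$,
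$$\mathrm{KL}(\tilde g\|f)\ge\int\tilde g\log\frac gf=\log c+\int\tilde g\,\ell_{J_0}\ge\log c+a\int\ell_{J_0}=\mathrm{KL}(g\|f).$$
So $\mathcal K(a)=\mathrm{KL}(g\|f)$, and (13) gives the first inequality in (7).

For the second, write $\mathrm{KL}(\tilde g\|f)=\int\varphi(\tilde g,f)$ with $\varphi(y,w)=y\log(y/w)-y+w$. The function $\varphi(\cdot,w)$ is convex and minimal at $w$. Taylor's theorem gives
$$\frac{(y-w)^2}{2\max(y,w)}\le\varphi(y,w)\le\frac{(y-w)^2}{2\min(y,w)}.\tag{14}$$
If $a=f(0)+r$, then $\tilde g\ge a$ on $(-1,0)$. If $a=f(0)-r$, then $\tilde g\le a$ on $(0,1)$. On the relevant side, wherever $h_r>0$,
$$\varphi(\tilde g,f)\ge\varphi(a,f)\ge \frac{h_r^2}{2(f(0)+r)}.$$
Integrating completes the proof. ∎

## 7. Proof of Theorem 5

**Regularity of $\hat f(0)$.** Let the true function be constant on $[-s_n,s_n]$. In the density model its value at $0$ is at most $1$, and $D_\pm(r)^2\ge s_nr^2$. So (7) gives regularity.

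In regression, let $m$ be the number of design points in $(0,s_n]$. With probability tending to one, $m$ is at least a constant times $ns_n$. Fix the right end of the window in the max–min formula at the last of these points. This gives $\Delta\le\max_{j\ge m}S_j/j$, where $S_j$ is the sum of $j$ errors counted leftward from that point. If the variances are at most $\bar\sigma^2$, the Hájek–Rényi inequality gives
$$\mathbb P\Big(\max_{j\ge m}S_j/j\ge y\ \Big|\ X\Big)\le\frac{2\bar\sigma^2}{my^2}.$$
The lower side is symmetric, so $\hat f(0)$ is regular.

The lower bounds use Bahadur's change of measure in the standard form
$$\mathbb Q(A)\log\frac1{\mathbb P(A)}\le\mathrm{KL}(\mathbb Q\|\mathbb P)+\log2.\tag{15}$$

**Part (a), upper bound.** Continuity of $f$ at $0$ gives $\omega(\rho)\to0$ as $\rho\to0$. Since $f(t)\ne f(0)$ for $t\ne0$, the interval $\{h_r>0\}$ shrinks to $\{0\}$ as $r\to0$. In regression, $I(y)\sim y^2/(2\sigma^2)$ as $y\to0$.

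Fix $\delta\in(0,1)$ and put $r=\omega((1+\delta)\rho_n)$. Then $r\to0$ and $D_\pm(r)\ge(1+\delta)\rho_n$. We claim that
$$\mathbb P(\pm\Delta\ge r)\le\exp\Big(-(1-o(1))\frac{n(1+\delta)^2\rho_n^2}{2\tau^2}\Big)=\alpha_n^{(1+\delta)^2-o(1)}.$$

* For densities, this follows from (7).
* On the grid, use (5) and $\sum_{i=1}^nh_r(\pm i/n)^2\ge nD_\pm(r)^2-r^2$.
* For random design, the expectation of the right side of (5) is at most $\exp\big(-n\int_{\pm t>0}(1-e^{-I(\pm h_r)})\,dG\big)$. The integral is $(1+o(1))\,G'(0)D_\pm(r)^2/(2\sigma^2)$.

So for large $n$ we have $q_{\alpha_n}(\hat f(0))\le r\le(1+\delta)\,\omega(\rho_n)$.

**Part (a), lower bound.** Choose $\kappa\in(0,1)$ with $\nu:=(1+4\kappa^2)(1-\delta)^2<1$. Apply the lemma with $\rho=(1-\delta)\rho_n$; in the density model, apply it to $-f$ and change sign. This gives $g_n$, $r_n$ and $s_n$ with
$$r_n\to0,\qquad ns_nr_n^2=\kappa^2(1-\delta)^2n\rho_n^2\to\infty,\qquad\|g_n-f\|_2^2\le\nu\rho_n^2 .$$
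Moreover, $|g_n-f|\le2r_n$, and $g_n=f$ outside a shrinking neighbourhood of $0$. We now define a law $\mathbb Q_n$ for the data.

*Regression.* Keep the design, and tilt the law of $Y_i-f(X_i)$ exponentially so that its mean is $(g_n-f)(X_i)$. For large $n$ this is possible, and the variances stay bounded. The regression function under $\mathbb Q_n$ is $g_n$, and
$$\mathrm{KL}(\mathbb Q_n\|\mathbb P)=\mathbb E\sum_iI\big((g_n-f)(X_i)\big)\le(1+o(1))\frac{n\|g_n-f\|_2^2}{2\tau^2}+o(1).$$
On the grid we used $\sum_i(g_n-f)^2(i/n)\le n\|g_n-f\|_2^2+4r_n^2$. This holds because $|g_n-f|$ is monotone on its support.

*Density.* Let $m_n=\int g_n=1+o(r_n)$, and let $\mathbb Q_n$ be the law of a sample from $g_n/m_n$. Since $1-1/m_n-\log m_n\le0$, (14) gives
$$\mathrm{KL}(\mathbb Q_n\|\mathbb P)\le\frac n{m_n}\int\varphi(g_n,f)\le(1+o(1))\frac{n\|g_n-f\|_2^2}{2f(0)}.$$

In every model, then, $\mathrm{KL}(\mathbb Q_n\|\mathbb P)\le(\nu+o(1))\log(1/\alpha_n)$. Under $\mathbb Q_n$, the true function is constant on $[-s_n,s_n]$, and its value there is at distance $(1+o(1))r_n$ from $f(0)$.

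Put $A_n=\{|T_n-f(0)|\ge(1-\delta)r_n\}$. Since $(ns_n)^{-1/2}=o(r_n)$, regularity gives $\mathbb Q_n(A_n)\to1$. By (15), $\mathbb P(A_n)>\alpha_n$ for large $n$. Hence, by (1),
$$q_{\alpha_n}(T_n)\ge(1-\delta)r_n\ge(1-\delta)^2\,\omega(\rho_n).$$
This applies also to $T_n=\hat f(0)$. Letting $\delta\to0$ proves (a).

**Part (b).** Repeat the construction of $g$ in Step 2 or Step 3 of Section 6, with the level $a$ replaced by $a\pm s$ and the point $0$ replaced by $\pm s$. For small $s>0$ this gives a nonincreasing density $g_s$ that equals $a\pm s$ near $0$.

The total mass in that construction is continuous in $(c,s)$ and strictly increasing in $c$. So the constants $c_s$ converge to $c$ as $s\to0$. The ratios $g_s/f$ are therefore uniformly bounded and converge $\mu$-almost everywhere to $g/f$. By dominated convergence, $\mathrm{KL}(g_s\|f)\to\mathcal K(a)$.

Under $g_s$, a regular sequence satisfies $\pm(T_n-f(0))\ge r$ with probability tending to one. By (15),
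$$\liminf_n\frac1n\log\mathbb P\big(\pm(T_n-f(0))\ge r\big)\ge-\mathrm{KL}(g_s\|f).$$
Let $s\to0$. For $T_n=\hat f(0)$, Theorem 4 gives the matching upper bound. ∎
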